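\documentclass[a4paper]{amsart}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amscd,amsthm,enumerate}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\TT}{\tilde{\mathbb{T}}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\Ah}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\MS}{\mathcal{M}}
\newcommand{\LI}{\mathcal{L}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\cont}{cont}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Pro}[Lem]{Proposition}
\newtheorem{MLem}[Lem]{Main Lemma}
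\newtheorem{Thm}[Lem]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Rem}[Lem]{Remark}

\title[Derived Hecke submodules and $\LI$-invariants]{Derived Hecke submodules and automorphic L-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ be a cuspidal automorphic representation of $PGL_2$ over a number field, cohomological for trivial coefficients and Steinberg at a prime $\p$.
Gehrmann attached an $\LI$-invariant to $\pi$ in each cohomological degree.
He proved that the one in lowest degree determines all the others, provided that Venkatesh's derived Hecke algebra generates the $\pi$-part of the cohomology from that degree.

We give a shorter proof.
It rests on a single lemma: the image of a map from $\p$-arithmetic to arithmetic cohomology, induced by a map of suitable coefficient modules, is stable under the derived Hecke algebra.
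No action of the global algebra on $\p$-arithmetic cohomology has to be constructed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
A newform $f$ of parallel weight $2$ for $PGL_2$ over a number field $F$ with $s$ complex places contributes to cohomology in $s+1$ consecutive degrees.
Take, for instance, $F$ imaginary quadratic of class number one and $f$ with rational Hecke eigenvalues.
If $\Gamma$ is the congruence subgroup given by the level of $f$, then $f$ cuts out a line in $\HH^1(\Gamma,\Q_p)$ and another one in $\HH^2(\Gamma,\Q_p)$.
One expects that the derived Hecke algebra $\TT$ of Venkatesh (cf.~\cite{Ve}) carries the first line onto the second and, in general, that it generates all degrees from the lowest one.

If $f$ is Steinberg at a prime $\p$ above $p$, its cohomology classes give rise to automorphic $\LI$-invariants.
These go back to Darmon (cf.~\cite{D}); see Orton \cite{Orton} for higher weights, Spie\ss~\cite{Sp} for totally real fields, and Barrera Salazar and Williams \cite{BWi} for imaginary quadratic fields.
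In \cite{Ge} Gehrmann defines them in every degree over an arbitrary number field.
His main theorem says that the above expectation forces them to be essentially independent of the degree.
He extends this to reductive groups in Section 4 of \cite{GeRed}.
For $GL_n$ over $\Q$, Barrera Salazar, Graham and Williams deduce independence of the degree from different assumptions, namely the non-abelian Leopoldt conjecture and a condition on tangent vectors (cf.~\cite{BGW}).
The purpose of this note is to give a simpler proof of the main theorem of \cite{Ge}, for every number field and every prime $p$ (see Theorem \ref{theorem}).

We explain the argument in the example.
Let $\Gamma^{(\p)}$ be the $\p$-arithmetic group belonging to $\Gamma$, and let $\St^\vee$ be the $\Z_p$-dual of the Steinberg representation.
We suppress the inversion of $p$.
Every continuous homomorphism $\ell\colon F_\p^\ast\to\Z_p$ defines an extension $\E(\ell)$ of the trivial representation by the continuous Steinberg representation, and there are maps
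$$\HH^i(\Gamma,\Z_p)\xleftarrow{\ \ev\ }\HH^i(\Gamma^{(\p)},\St^\vee)\xrightarrow{\ c_\ell\ }\HH^{i+1}(\Gamma^{(\p)},\Z_p).$$
The $\LI$-invariant in lowest degree is the number $\LI$ such that, for $\psi=\ell-\LI\cdot\ord_\p$, the map $c_\psi$ kills the $f$-part of $\HH^1$.
We have to show that it kills the $f$-part of $\HH^2$ as well.
Since $c_\psi$ is a connecting homomorphism up to sign, $\ev(\ker c_\psi)$ is the \emph{image} of
$$\HH^\ast(\Gamma^{(\p)},\E(\psi)^\vee)\too\HH^\ast(\Gamma,\Z_p).$$
Such an image is a $\TT$-submodule for formal reasons (see Main Lemma \ref{ML}).
It contains the line in $\HH^1$, hence by assumption the line in $\HH^2$.
As $\ev$ is injective on the generalized $f$-eigenspace, we are done.

The proof in \cite{Ge} shows instead that $c_\ell$ is a homomorphism of graded $\TT$-modules.
But $\TT$ is a limit of algebras of endomorphisms of the cohomology of $\Gamma$, so its action must first be transferred to the source and the target of $c_\ell$.
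This takes four steps:
\begin{enumerate}[(i)]
\item derived Hecke operators are shown to commute with classical ones, including those at the same prime;
\item they are shown to commute up to sign with the analogues of $c_\ell$ modulo $p^n$;
\item $\p$-arithmetic cohomology and $c_\ell$ are written as projective limits of their analogues modulo $p^n$;
\item source and target are replaced by two towers of subquotients on which the action is well defined, and the $f$-parts of their limits are identified.
\end{enumerate}
None of these steps occurs below.
We only need that derived Hecke operators are natural in the coefficient module and that the cohomology groups are finitely generated.

Several ingredients are borrowed.
The extensions $\E(\ell)$ are due to Breuil and Spie\ss~(cf.~\cite{Br}, \cite{Sp}), and detecting an $\LI$-invariant by an extension problem is an idea of Breuil (cf.~\cite{Br2}).
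The description of $\LI$-invariants by the vanishing of $c_\psi$ is the one adopted in \cite{GeRed}.
Gehrmann and Rosso write the kernel of such a cup product as an image in their study of deformations of principal series (cf.~\cite{GR}).
Our contribution is the Main Lemma and the observation that it suffices.

Section \ref{invariants} constructs the objects in the statement of the theorem and proves the facts about them that we need, so that no result of \cite{Ge} is assumed.
It relies on the Bruhat--Tits tree, on finiteness properties of arithmetic groups and on the classical description of cuspidal cohomology.
Section \ref{derived} recalls the derived Hecke algebra and contains the proof.

\bigskip
\textbf{General notations.}
For an abelian group $V$ we put $V_\Q=V\otimes\Q$ and
$$V^\vee=\Hom_\Z(V,\Z_p)=\varprojlim_n\Hom_\Z(V/p^n,\Z/p^n).$$
This is a torsion-free $\Z_p$-module.
If $V$ is a $\Z_p$-module, the elements of $V^\vee$ are automatically $\Z_p$-linear.
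The symbol $C(X,Y)$ stands for the set of continuous maps $X\to Y$.

\section{The setup}
Let $F$ be a number field with $r$ real and $s$ complex places, and let $\p$ be a prime of $F$ above $p$, with normalized valuation $\ord_\p$.
We write $\A^\infty$ for the finite adeles and $\A^{\p,\infty}$ for the finite adeles away from $\p$.
Let $G=PGL_2$.
For a prime $\q$ put $G_\q=G(F_\q)$ and $K_\q=G(\mathcal{O}_\q)$, and let $I\subseteq K_\p$ be the standard Iwahori subgroup.
We fix a locally constant character $\epsilon\colon G(F\otimes\mathbb{R})\to\{\pm1\}$ and regard it as a character of $G(F)$.

As in \cite{Ge}, $\pi$ denotes a cuspidal automorphic representation of $G$ over $F$ such that $\pi$ is cohomological for trivial coefficients, its finite part is defined over $\Q$, and $\pi_\p$ is the Steinberg representation.
Let $\f$ be its conductor.
The corresponding level subgroup has the form $K_0(\f)=K^\p\times I$ with $K^\p\subseteq G(\A^{\p,\infty})$.

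Let $\T=\Z[T_\q:\q\nmid p\f]$, and let $\lambda_\q\in\Z$ be the eigenvalue of $T_\q$ attached to $\pi$.
For a finite-dimensional vector space $M$ with a $\T$-action we denote by $M[\pi]\subseteq M_\pi$ the eigenspace and the generalized eigenspace for the system $(\lambda_\q)$.
The latter is a functorial direct summand of $M$; in particular, $M\mapsto M_\pi$ is exact.
Moreover, $M_\pi=0$ whenever $M[\pi]=0$.

\section{Automorphic L-invariants}\label{invariants}
\subsection{Extension classes}
The $G_\p$-modules
$$\St=C(\PP(F_\p),\Z)/\Z\quad\text{and}\quad\St^{\cont}=C(\PP(F_\p),\Z_p)/\Z_p$$
agree modulo every power of $p$.
Hence they have the same dual $\St^\vee$.

Let $\ell\colon F_\p^\ast\to\Z_p$ be a continuous homomorphism.
Consider the pairs $(\Phi,a)$ in $C(F_\p^2\setminus\{0\},\Z_p)\times\Z_p$ that satisfy
$$\Phi(tv)=\Phi(v)+a\,\ell(t)\quad\text{for all }t\in F_\p^\ast.$$
Let $\E(\ell)$ be the module of these pairs modulo those of the form $(\text{constant},0)$.
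The group $G_\p$ acts on it by $g(\Phi,a)=(\Phi\circ g^{-1},a)$.
(Applying $\Phi$ to the first column of a matrix gives the description used in \cite{Ge}.)
Put $\nu(x,y)=x$ if $|x|>|y|$ and $\nu(x,y)=y$ otherwise.
Then $u_\ell=(\ell\circ\nu,1)$ lies in $\E(\ell)$, so the map $(\Phi,a)\mapsto a$ gives an exact sequence
$$0\too\St^{\cont}\too\E(\ell)\too\Z_p\too0.$$
Its class $b_\ell\in\HH^1(G_\p,\St^{\cont})$ is represented by $g\mapsto gu_\ell-u_\ell$ and is therefore $\Z_p$-linear in $\ell$.
The sequence splits over $\Z_p$, so its dual
\begin{equation}\label{ext}
0\too\Z_p\too\E(\ell)^\vee\too\St^\vee\too0
\end{equation}
is exact.

The vertices of the Bruhat--Tits tree are the homothety classes $[\Lambda]$ of lattices in $F_\p^2$.
An oriented edge $e$ from $[\Lambda]$ to $[\Lambda']$ is given by lattices $\p\Lambda\subsetneq\Lambda'\subsetneq\Lambda$.
The ends through $e$ form the disc
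$$D_e=\{x\in\PP(F_\p)\mid x\cap\Lambda\subseteq\Lambda'\},$$
and the opposite edge $\bar e$ gives the complementary disc.
We identify the set of vertices with $G_\p/K_\p$ and the set of oriented edges with $G_\p/I$.
Put $C_0=\Z[G_\p/K_\p]$ and $C_1=\Z[G_\p/I]/\langle e+\bar e\rangle$.
There are two standard exact sequences of $G_\p$-modules, with all terms free over $\Z$:
\begin{gather}
0\too C_1\xrightarrow{\ \partial\ }C_0\too\Z\too0,\label{tree1}\\
0\too C_0\too C_1\xrightarrow{\ \sigma\ }\St\too0.\label{tree2}
\end{gather}
In the first, $\partial e=[\Lambda']-[\Lambda]$, and exactness holds because a tree is contractible.
In the second, a vertex goes to the sum of the edges leaving it and $\sigma(e)=\mathbf{1}_{D_e}$.
It identifies $\St$ with the compactly supported cohomology of the tree (see \cite{BS2}, Theorem 5.6).

The next lemma is a variant of a computation of Spie\ss~(see \cite{Sp}, Lemma 3.11).

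\begin{Lem}\label{ordlemma}
There is a commutative diagram of $G_\p$-modules
$$\begin{CD}
0@>>>C_1@>\partial>>C_0@>>>\Z@>>>0\\
@.@V\sigma VV@VVV@VVV\\
0@>>>\St^{\cont}@>>>\E(\ord_\p)@>>>\Z_p@>>>0,
\end{CD}$$
in which the right vertical arrow is the inclusion.
\end{Lem}
\begin{proof}
Send $[\Lambda]$ to $(\Phi_\Lambda,1)$, where $\Phi_\Lambda(v)=\max\{k\mid v\in\p^k\Lambda\}$.
Scaling $\Lambda$ changes $\Phi_\Lambda$ by a constant, and $\Phi_{g\Lambda}=\Phi_\Lambda\circ g^{-1}$.
For an edge $e$ as above one has $\Phi_{\Lambda'}-\Phi_\Lambda=\mathbf{1}_{D_e}-1$, as one sees by evaluating at $v\in\Lambda\setminus\p\Lambda$.
\end{proof}

Finally, let
$$P=\Z[G_\p/I]^\vee$$
be the module of all $\Z_p$-valued functions on oriented edges.
Reversing edges defines the Atkin--Lehner involution $W$ on $P$, and $C_1^\vee\subseteq P$ is the submodule on which $W=-1$.
Evaluation at the Iwahori-fixed vector of $\St$ and its translates is the map
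$$\ev\colon\St^\vee\xrightarrow{\ \sigma^\vee\ }C_1^\vee\subseteq P.$$

\subsection{Cohomology of $PGL_2$}
Let $N$ be an abstract $G_\p$-module and $U\subseteq G(\A^{\p,\infty})$ a compact open subgroup.
We write $\Ah(U;N)$ for the module of all functions $\phi\colon G(\A^{\p,\infty})/U\to N$, on which $G(F)$ acts by $(\gamma\phi)(x)=\gamma\cdot\phi(\gamma^{-1}x)$.
We put
$$\MS^i(N)=\HH^{r+s+i}(G(F),\Ah(K^\p;N)\otimes\epsilon)\quad\text{and}\quad\MS^\ast(N)=\bigoplus_{i\in\Z}\MS^i(N).$$
The functor $\Ah(K^\p;-)$ is exact, and $\T$ acts on it by sums of right translations.
Thus a short exact sequence of $G_\p$-modules yields a $\T$-linear long exact sequence of the groups $\MS^i$.

Note that $\Ah(K^\p;P)$ consists of the $\Z_p$-valued functions on $G(\A^\infty)/K_0(\f)$.
So $\MS^\ast(P)$ is the cohomology of sign $\epsilon$ of the arithmetic orbifold of level $K_0(\f)$.

\begin{Pro}\label{finite}
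Let $V$ be one of the modules $\Z[G_\p/I]$, $C_0$, $C_1$, $\Z$, $\St$.
For every $i$ the $\Z_p$-module $\MS^i(V^\vee)$ is finitely generated, and
$$\MS^i(V^\vee)_\Q=\MS^i(\Hom(V,\Q_p)).$$
The $\Z_p$-modules $\MS^i(\E(\ell)^\vee)$ are finitely generated as well.
\end{Pro}
\begin{proof}
The first three modules are compactly induced from a $\{\pm1\}$-valued character of a compact open subgroup $J\subseteq G_\p$, namely $I$, $K_\p$ and the stabilizer of an unoriented edge.
The set $G(F)\backslash G(\A^\infty)/(K^\p\times J)$ is finite (cf.~\cite{Bo}).
By Shapiro's lemma, for any ring $R$ the group $\MS^i(\Hom(V,R))$ is therefore a finite sum of groups $\HH^{r+s+i}(\Gamma,R\otimes\chi)$, with arithmetic groups $\Gamma$ and sign characters $\chi$ independent of $R$.
For an arithmetic group $\Gamma$ the trivial module has a resolution by finitely generated free $\Z[\Gamma]$-modules (see \cite{BS1} and \cite{KB}, Chapter VIII).
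This gives both claims for these three modules.
The remaining cases follow from the long exact sequences attached to the duals of \eqref{tree1} and \eqref{tree2} and to \eqref{ext}, together with the five lemma.
\end{proof}

For these modules $N$ we abbreviate $\MS^i(N)_\Q[\pi]$ to $\MS^i(N)[\pi]$ and $(\MS^i(N)_\Q)_\pi$ to $\MS^i(N)_\pi$.
By the proposition, the spaces of modular symbols of \cite{Ge} are
\begin{align*}
\MS^i(\f,\emptyset;\Q_p)^{\epsilon}&=\MS^i(P)_\Q,\\
\MS^i(\f,\{\p\};\Q_p)^{\{\p\},\epsilon}&=\MS^i(\St^\vee)_\Q,\\
\MS^i(\f,\emptyset;\Q_p)^{\{\p\},\epsilon}&=\MS^i(\Z_p)_\Q.
\end{align*}

We need one classical fact on automorphic forms.
It combines Harder's description of the cohomology (cf.~\cite{Ha}) with strong multiplicity one (cf.~\cite{JS}) and the theory of new vectors (cf.~\cite{Ca}).
For $J\in\{K_\p,I\}$, the $\pi$-eigenspace in the complex cohomology of level $K^\p\times J$, sign $\epsilon$ and degree $r+s+i$ is a sum of $\binom{s}{i}$ copies of $\pi_\p^J$, as a module over the normalizer of $J$.
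Here $\binom{s}{i}=0$ unless $0\leq i\leq s$.
The Steinberg representation has no non-zero $K_\p$-fixed vector, and its $I$-fixed vectors form a line on which $W=-1$.
As the eigenspaces are defined over $\Q$, we obtain
\begin{equation}\label{classical}
\MS^i(C_0^\vee)_\pi=0,\qquad\dim\MS^i(P)[\pi]=\binom{s}{i},\qquad W=-1\ \text{ on }\MS^i(P)[\pi].
\end{equation}

\subsection{Automorphic L-invariants}
Using the pairing $\Ah(K^\p;\St^\vee)\times\St^{\cont}\to\Ah(K^\p;\Z_p)$ and the restriction of $b_\ell$ to $G(F)$, one defines
$$c_\ell\colon\MS^i(\St^\vee)_\Q\too\MS^{i+1}(\Z_p)_\Q,\quad x\longmapsto x\cup b_\ell.$$
Every continuous homomorphism $F_\p^\ast\to\Q_p$ has bounded image.
So $\ell\mapsto c_\ell$ extends uniquely to a $\Q_p$-linear map on the space of all such homomorphisms.

\begin{Lem}\label{connecting}
If $\ell$ takes values in $\Z_p$, then in each degree $c_\ell$ is, up to sign, the connecting homomorphism of \eqref{ext}.
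In particular, $c_\ell$ is $\T$-linear and its kernel is the image of $\MS^i(\E(\ell)^\vee)_\Q$.
\end{Lem}
\begin{proof}
Let $z$ be a $k$-cocycle with values in $\Ah(K^\p;\St^\vee)\otimes\epsilon$.
Lift it to a cochain $\tilde z$ with values in $\Ah(K^\p;\E(\ell)^\vee)\otimes\epsilon$, and view $u_\ell$ as a $0$-cochain.
Then
$$d(\tilde z\cup u_\ell)=d\tilde z\cup u_\ell+(-1)^k\,\tilde z\cup du_\ell.$$
As $u_\ell$ maps to $1\in\Z_p$, the cocycle $d\tilde z\cup u_\ell$ represents the image of $[z]$ under the connecting homomorphism.
The cocycle $\tilde z\cup du_\ell$ represents $[z]\cup b_\ell$.
\end{proof}

\begin{Pro}\label{isos}
For every $i$ the following holds:
\begin{enumerate}[(a)]
\item\label{isoa} The map $c_{\ord_\p}\colon\MS^i(\St^\vee)[\pi]\to\MS^{i+1}(\Z_p)[\pi]$ is an isomorphism.
\item\label{isob} The map $\ev$ is injective on $\MS^i(\St^\vee)_\pi$ and sends $\MS^i(\St^\vee)[\pi]$ onto $\MS^i(P)[\pi]$.
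In particular, $\dim\MS^i(\St^\vee)[\pi]=\binom{s}{i}$.
\end{enumerate}
\end{Pro}
\begin{proof}
Since $\MS^\ast(C_0^\vee)_\pi=0$, the duals of \eqref{tree2} and \eqref{tree1} give $\T$-linear isomorphisms
$$\MS^i(\St^\vee)_\pi\xrightarrow{\ \cong\ }\MS^i(C_1^\vee)_\pi\xrightarrow{\ \cong\ }\MS^{i+1}(\Z_p)_\pi.$$
Their composite is $\pm c_{\ord_\p}$ by Lemmas \ref{ordlemma} and \ref{connecting}.
This proves \eqref{isoa}.

The inclusion $\iota\colon C_1^\vee\to P$ and the map $\kappa=1-W\colon P\to C_1^\vee$ satisfy $\kappa\iota=2$.
So $\iota$ is injective on $\MS^i(C_1^\vee)_\Q$.
By \eqref{classical} we also have $\iota\kappa=2$ on $\MS^i(P)[\pi]$, so $\iota$ is surjective on eigenspaces.
Together with the first isomorphism above this proves \eqref{isob}.
\end{proof}

\begin{Def}[cf.~\cite{Ge}]
For a continuous homomorphism $\ell\colon F_\p^\ast\to\Q_p$, the $i$-th automorphic $\LI$-invariant is
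$$\LI_\ell^{(i)}(\pi,\p)^\epsilon=\det\left(c_{\ord_\p}^{-1}\circ c_\ell\ \middle|\ \MS^i(\St^\vee)[\pi]\right).$$
\end{Def}

\section{Derived Hecke algebra}\label{derived}
\subsection{Local derived Hecke algebra}
Let $\q\nmid p\f$ be a prime and $n\geq1$.
The derived Hecke algebra at $\q$ with coefficients in $\Z/p^n$ is spanned by elements $h_{g,\alpha}$, where $g\in G_\q$ and $\alpha$ is a class in the continuous cohomology $\HH^j(K_\q\cap gK_\q g^{-1},\Z/p^n)$ (see \cite{Ve}, Section 2).
We recall the corresponding operators in the adelic form used in \cite{Ge}, allowing any $\Z/p^n[G_\p]$-module $N$ as coefficients.

Put $U_g=K^\p\cap gK^\p g^{-1}$.
Inflation to $U_g$, Shapiro's lemma for $U_g\subseteq G(\A^{\p,\infty})$ and restriction to $G(F)$ turn $\alpha$ into a class
$$\langle\alpha\rangle\in\HH^j(G(F),\Ah(U_g;\Z/p^n)).$$
The operator $h_{g,\alpha}\colon\MS^i(N)\to\MS^{i+j}(N)$ is obtained by applying in turn
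\begin{enumerate}[(1)]
\item the inclusion $\Ah(K^\p;N)\subseteq\Ah(U_g;N)$,
\item the cup product with $\langle\alpha\rangle$, formed with pointwise multiplication, and
\item the trace $\Ah(U_g;N)\to\Ah(K^\p;N)$, $\ \phi\mapsto\sum_{k\in K^\p/g^{-1}U_gg}\phi(\,\cdot\,kg^{-1})$.
\end{enumerate}
For $\alpha=1$ these are the classical double coset operators, among them $T_\q$.
For $N=P/p^n$ the module $\Ah(U_g;N)$ consists of the $\Z/p^n$-valued functions on $G(\A^\infty)/(U_g\times I)$.
Step (2) is then the cup product with the pullback of $\langle\alpha\rangle$, which is the class attached to $\alpha$ at level $U_g\times I$.
So on $\MS^\ast(P/p^n)$ we recover Venkatesh's operators at level $K_0(\f)$.

Let $\varphi\colon N\to N'$ be a homomorphism of $\Z/p^n[G_\p]$-modules.
Composing functions with $\varphi$ commutes with right translations and with multiplication by $\Z/p^n$-valued functions.
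Hence it commutes with each of the three steps:
\begin{equation}\label{natural}
h_{g,\alpha}\circ\varphi_\ast=\varphi_\ast\circ h_{g,\alpha}.
\end{equation}

\subsection{Global derived Hecke algebra}
Let $\TT_n$ be the ring of endomorphisms of $\MS^\ast(P/p^n)$ generated by the operators $h_{g,\alpha}$ for all $\q\nmid p\f$.
For any $N$ we write $\rho_n\colon\MS^\ast(N)\to\MS^\ast(N/p^n)$ for the reduction map.
We use only one property of the global derived Hecke algebra, and we take it as the definition.

\begin{Def}
Let $\TT^\circ$ be the algebra of all $\Z_p$-linear endomorphisms $t$ of $\MS^\ast(P)$ such that
\begin{equation}\label{approx}
\rho_n(ta)\in\TT_n\cdot\rho_n(a)\quad\text{for all }a\in\MS^\ast(P)\text{ and }n\geq1.
\end{equation}
We put $\TT=\TT^\circ\otimes\Q$. It acts on $\MS^\ast(P)_\Q$.
\end{Def}

\begin{Rem}\label{compare}
This algebra contains the usual ones.
Venkatesh's algebra consists of the endomorphisms $t=\varprojlim t_n$ given by compatible systems $t_n\in\TT_n$, where $\MS^i(P)$ is identified with $\varprojlim_n\MS^i(P/p^n)$ (see \cite{Ve}, Section 2.13).
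These satisfy $\rho_nt=t_n\rho_n$ and hence \eqref{approx}.

In \cite{Ge} the same limit is formed after localizing the finite groups $\MS^i(P/p^n)$ at the maximal ideal of $\T$ generated by $p$ and all $T_\q-\lambda_\q$.
The localizations are direct summands, cut out by compatible idempotents $\eta_n$, and $h_{g,\alpha}$ acts on them as $\eta_nh_{g,\alpha}\eta_n$.
In any finite range of degrees $\eta_n$ is given by an element of $\T$, so it preserves every $\TT_n$-submodule.
Thus the elements of this limit, extended by zero on the complementary summand, satisfy \eqref{approx} too.
\end{Rem}

\begin{MLem}\label{ML}
Let $N$ be a $\Z_p[G_\p]$-module without $p$-torsion such that every $\MS^i(N)$ is finitely generated over $\Z_p$.
For every homomorphism $\varphi\colon N\to P$ of $\Z_p[G_\p]$-modules, the image of
$$\varphi_\ast\colon\MS^\ast(N)_\Q\too\MS^\ast(P)_\Q$$
is a $\TT$-submodule.
\end{MLem}
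\begin{proof}
Let $y\in\MS^\ast(N)$ and $t\in\TT^\circ$, and let $a\in\MS^i(P)$ be a homogeneous component of $t\varphi_\ast(y)$.
It is enough to show that $p^ka\in\varphi_\ast\MS^i(N)$ for some $k$.

By \eqref{natural} the graded subgroup $\varphi_\ast\MS^\ast(N/p^n)$ of $\MS^\ast(P/p^n)$ is stable under $\TT_n$.
It contains $\rho_n(\varphi_\ast(y))$.
So \eqref{approx} shows that, for every $n$,
$$\rho_n(a)=\varphi_\ast(z_n)\quad\text{for some }z_n\in\MS^i(N/p^n).$$
By the long exact sequence for multiplication by $p^n$ on $N$, the cokernel of $\rho_n\colon\MS^i(N)\to\MS^i(N/p^n)$ embeds into the torsion submodule of $\MS^{i+1}(N)$.
Choose $k$ such that $p^k$ kills this submodule; note that $k$ does not depend on $n$.
Then $p^kz_n=\rho_n(y_n)$ for some $y_n\in\MS^i(N)$, and therefore
$$p^ka-\varphi_\ast(y_n)\in\ker\rho_n=p^n\MS^i(P).$$
Thus the class of $p^ka$ in $\MS^i(P)/\varphi_\ast\MS^i(N)$ is divisible by every power of $p$.
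This quotient is a finitely generated $\Z_p$-module, so the class is zero.
\end{proof}

\begin{Thm}\label{theorem}
Assume that $\MS^\ast(P)[\pi]\subseteq\TT\cdot\MS^0(P)[\pi]$.
Then for every continuous homomorphism $\ell\colon F_\p^\ast\to\Q_p$ we have
$$c_\ell=\LI_\ell^{(0)}(\pi,\p)^\epsilon\cdot c_{\ord_\p}\quad\text{on }\MS^\ast(\St^\vee)[\pi].$$
Consequently, $\LI_\ell^{(i)}(\pi,\p)^\epsilon=\bigl(\LI_\ell^{(0)}(\pi,\p)^\epsilon\bigr)^{\binom{s}{i}}$ for $0\leq i\leq s$.
\end{Thm}
\begin{proof}
Choose $m$ such that $\psi=p^m\bigl(\ell-\LI_\ell^{(0)}(\pi,\p)^\epsilon\cdot\ord_\p\bigr)$ takes values in $\Z_p$.
We must show that $c_\psi$ vanishes on $\MS^\ast(\St^\vee)[\pi]$.
It vanishes on the line $\MS^0(\St^\vee)[\pi]$ by the definition of the $\LI$-invariant.

By Lemma \ref{connecting} the subspace
$$X=\ev(\ker c_\psi)\subseteq\MS^\ast(P)_\Q$$
is the image of the map induced by $\E(\psi)^\vee\to\St^\vee\to P$.
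By Proposition \ref{finite} and the Main Lemma it is a $\TT$-submodule.
It contains $\MS^0(P)[\pi]$ by Proposition \ref{isos} \eqref{isob}, and hence all of $\MS^\ast(P)[\pi]$ by assumption.

Now let $x\in\MS^i(\St^\vee)[\pi]$.
Then $\ev(x)\in X$, so $\ev(x)=\ev(x')$ for some $x'\in\MS^i(\St^\vee)_\Q$ with $c_\psi(x')=0$.
Both $\ev$ and $c_\psi$ are $\T$-linear, so we may replace $x'$ by its component in $\MS^i(\St^\vee)_\pi$.
There $\ev$ is injective by Proposition \ref{isos} \eqref{isob}.
Hence $x=x'$ and $c_\psi(x)=0$.
The last assertion follows by taking determinants.
\end{proof}

\begin{Rem}
By Remark \ref{compare}, the generation hypothesis of the main theorem of \cite{Ge} implies the assumption of Theorem \ref{theorem}.
The two conclusions are Conjectures (II) and (I) of \textit{loc.~cit.}, so that theorem is recovered in full.
We do not prove the generation hypothesis itself.
Without it, the same argument still gives $c_\ell(x)=\LI_\ell^{(0)}(\pi,\p)^\epsilon\cdot c_{\ord_\p}(x)$ for every $x\in\MS^\ast(\St^\vee)[\pi]$ with $\ev(x)\in\TT\cdot\MS^0(P)[\pi]$.
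\end{Rem}

\begin{thebibliography}{99}

\bibitem{BGW}
D.~Barrera~Salazar, A.~Graham, and C.~Williams.
\newblock The non-abelian Leopoldt conjecture and equalities of $\mathcal{L}$-invariants.
\newblock Preprint, arXiv:2603.18961, 2026.

\bibitem{BWi}
D.~Barrera~Salazar and C.~Williams.
\newblock Exceptional zeros and $\mathcal{L}$-invariants of Bianchi modular forms.
\newblock {\em Trans. Amer. Math. Soc.}, 372(1):1--34, 2019.

\bibitem{Bo}
A.~Borel.
\newblock Some finiteness properties of adele groups over number fields.
\newblock {\em Publ. Math. IH\'ES}, 16:5--30, 1963.

\bibitem{BS1}
A.~Borel and J.-P. Serre.
\newblock Corners and arithmetic groups.
\newblock {\em Comment. Math. Helv.}, 48:436--491, 1973.

\bibitem{BS2}
A.~Borel and J.-P. Serre.
\newblock Cohomologie d'immeubles et de groupes $S$-arithm\'etiques.
\newblock {\em Topology}, 15:211--232, 1976.

\bibitem{Br}
C.~Breuil.
\newblock Invariant $\mathcal{L}$ et s\'erie sp\'eciale $p$-adique.
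\newblock {\em Ann. Sci. \'Ecole Norm. Sup.}, 37(4):559--610, 2004.

\bibitem{Br2}
C.~Breuil.
\newblock S\'erie sp\'eciale $p$-adique et cohomologie \'etale compl\'et\'ee.
\newblock {\em Ast\'erisque}, 331:65--115, 2010.

\bibitem{KB}
K.~S. Brown.
\newblock {\em Cohomology of Groups}.
\newblock Graduate Texts in Mathematics 87. Springer, 1982.

\bibitem{Ca}
W.~Casselman.
\newblock On some results of Atkin and Lehner.
\newblock {\em Math. Ann.}, 201:301--314, 1973.

\bibitem{D}
H.~Darmon.
\newblock Integration on $\mathcal{H}_p\times\mathcal{H}$ and arithmetic applications.
\newblock {\em Ann. of Math. (2)}, 154(3):589--639, 2001.

\bibitem{Ge}
L.~Gehrmann.
\newblock Derived Hecke algebra and automorphic $\mathcal{L}$-invariants.
\newblock {\em Trans. Amer. Math. Soc.}, 372(11):7767--7784, 2019. arXiv:1805.00392.

\bibitem{GeRed}
L.~Gehrmann.
\newblock Automorphic $\mathcal{L}$-invariants for reductive groups.
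\newblock {\em J. Reine Angew. Math.}, 779:57--103, 2021. arXiv:1912.05209.

\bibitem{GR}
L.~Gehrmann and G.~Rosso.
\newblock Big principal series, $p$-adic families and $\mathcal{L}$-invariants.
\newblock {\em Compos. Math.}, 158(2):409--436, 2022. arXiv:2005.12799.

\bibitem{Ha}
G.~Harder.
\newblock Eisenstein cohomology of arithmetic groups. The case $GL_2$.
\newblock {\em Invent. Math.}, 89(1):37--118, 1987.

\bibitem{JS}
H.~Jacquet and J.~A. Shalika.
\newblock On Euler products and the classification of automorphic forms II.
\newblock {\em Amer. J. Math.}, 103(4):777--815, 1981.

\bibitem{Orton}
L.~Orton.
\newblock An elementary proof of a weak exceptional zero conjecture.
\newblock {\em Canad. J. Math.}, 56:373--405, 2004.

\bibitem{Sp}
M.~Spie\ss.
\newblock On special zeros of $p$-adic $L$-functions of Hilbert modular forms.
\newblock {\em Invent. Math.}, 196(1):69--138, 2014.

\bibitem{Ve}
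A.~Venkatesh.
\newblock Derived Hecke algebra and cohomology of arithmetic groups.
\newblock {\em Forum Math. Pi}, 7:e7, 2019. arXiv:1608.07234.

\end{thebibliography}

\end{document}
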